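\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\calI}{{\mathcal I}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{A Short Proof of the 5-Approximation for the Total Weighted Completion Time of Coflows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stage of a data-parallel job typically waits for a whole group of network transfers, called a \emph{coflow}. We consider scheduling coflows with release dates on a non-blocking switch, with the total weighted completion time as the objective. Shafiee and Ghaderi gave a deterministic polynomial-time algorithm with approximation ratio $5$, and $4$ when all release dates are zero. Existing proofs of these bounds either solve a linear program or construct a solution to its dual. We give a proof that compares two schedules directly. If each coflow is weighted by its load on the busiest link, then every greedy schedule meets the bounds, whatever its priorities. A local-ratio induction passes from these weights to arbitrary ones. The argument consists of one lemma and the induction, and it invokes no outside result.
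\end{abstract}

\section{Introduction}
Jobs in frameworks such as MapReduce alternate between computing on servers and moving data among them. The next round of computation usually needs all of its input, so what matters to a job is the time at which its last transfer ends. Chowdhury and Stoica~\cite{coflow} named such a group of transfers a \emph{coflow}. When several jobs share a datacenter, their coflows compete for links, and each transfer needs capacity at both of its ends at once.

In this paper, we revisit the problem of minimizing the weighted sum of coflow completion times. Our aim is to prove the guarantees of Shafiee and Ghaderi~\cite{SG} with as little machinery as possible.

\subsection{Related Work}
Early coflow schedulers such as Varys~\cite{varys} were heuristics. Qiu, Stein, and Zhong~\cite{QSZ} gave the first constant approximation ratios, and Khuller and Purohit~\cite{KP} lowered them to $12$ with release dates and $8$ without. The ratios $5$ and $4$ are due to Shafiee and Ghaderi~\cite{SG} and to Ahmadi et al.~\cite{AKPY}. Other LP-based proofs appear in~\cite{Eckl,Fukunaga}. With considerably more work, iterated rounding gives $4.36$ and $3.415$~\cite{RS}, and most recently $3.17$ and $2.77$~\cite{Cher}, in the slotted model.

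Three papers are closest to this one. In~\cite{SG}, the coflows are sorted by the solution of a linear program (LP) in ordering variables and then list scheduled. In~\cite{AKPY}, the order comes from the primal-dual algorithm of Mastrolilli et al.~\cite{MQSSU} for concurrent open shop, extended by a separate rule for late release dates. Data is then moved between batches, which are decomposed into matchings. Sincronia~\cite{sincronia} combines the order of~\cite{MQSSU} with greedy rate allocation, and obtains the ratio $4$ for zero release dates by a primal-dual analysis.

The algorithm we analyze is this last combination, written recursively. We claim neither it nor the ratios as new. The induction follows the local-ratio method of Bar-Yehuda and Even~\cite{BE}, which is known to mirror the primal-dual method~\cite{BR} and was applied to the related data migration problem by Mestre~\cite{Mestre}. Our two estimates also have a history. Inequality~\eqref{upper} is the bound for dense open shop schedules, attributed to Racsm\'any in~\cite{BF} and used with release dates in~\cite{SG}. Inequality~\eqref{lower} is a weak form of a standard single-machine inequality~\cite{Queyranne}. We obtain it by counting pairs, as~\cite{SG} does for LP solutions.

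\subsection{Contribution}
Our contribution is the proof. Table~\ref{comparison} compares it with earlier ones.

\noindent $\bullet$ \textbf{No Relaxation.} We measure the algorithm against an optimal schedule itself. There is no LP to formulate, validate, or solve, and no dual solution to construct and evaluate. The only lemma concerns arbitrary greedy schedules and does not mention a priority order.

\noindent $\bullet$ \textbf{One Inequality for Both Bounds.} The induction is carried out on the time from release to completion. As a result, release dates play no part in ordering the coflows and need no case distinction. They are added back in the last line.

The guarantees hold for arbitrary sizes, weights, and release dates, in both the continuous and the slotted model. Since the main theorem of~\cite{SG} is phrased for one particular LP-based algorithm, Section~\ref{extension} also derives that exact statement from the same two estimates.

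\begin{table}[t]
\caption{Route to the lower bound in proofs of the ratios $4$ or $5$}
\label{comparison}
\centering
\begin{tabular}{lll}
\hline
Proof & Relaxation & How it is used\\
\hline\hline
\cite{SG} & ordering-variable LP & solved\\
\cite{Eckl} & exponential-size LP & solved (ellipsoid method)\\
\cite{Fukunaga} & time-indexed LP & solved\\
\cite{AKPY,sincronia} & exponential-size LP & dual solution built\\
This paper & none & --\\
\hline
\end{tabular}
\end{table}

\section{System Model and Problem Formulation}
We use the model of~\cite{SG}.

\subsection*{Datacenter Network}
The network is a non-blocking switch with a set $\calI$ of $N$ source nodes and a disjoint set $\calJ$ of $N$ destination nodes. Each node is attached by a link of capacity one.

\subsection*{Coflow}
We are given a set $\calK$ of $K$ coflows. Coflow $k$ has a weight $w_k\ge0$, a release date $r_k\ge0$, and at least one flow. Its flow from $i\in\calI$ to $j\in\calJ$, if there is one, is written $(i,j,k)$ and has size $d_{ij}^k>0$.

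\subsection*{Scheduling Constraints}
A schedule assigns each flow a nonnegative rate at each time, equal to zero before the release date. At every node and every time, the rates of the incident flows sum to at most one. The node is \emph{busy} when the sum equals one and \emph{idle} when it equals zero. In the \emph{slotted model} of~\cite{QSZ}, sizes and release dates are integers, and each unit time slot must serve a matching at rate one. Slotted schedules are thus a special case.

\subsection*{Total Weighted Coflow Completion Time}
The completion time $f_k$ of coflow $k$ is the first time by which all its flows have been sent in full. The goal is to minimize $\sum_{k\in\calK}w_kf_k$. Throughout, we fix an optimal schedule for the given instance, with completion times $f_k^\star$ and cost $\OPT$. Note that $r_k\le f_k^\star$.

\section{Motivations and Challenges}
We need names for the busiest node and for greedy behavior.

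\begin{definition}[Load and Bottleneck]
For a node $s\in\calI\cup\calJ$, let $d_s^k$ be the total size of the flows of coflow $k$ incident to $s$. For nonempty $S\subseteq\calK$, let
\[
W(S)=\max_{s\in\calI\cup\calJ}\ \sum_{k\in S}d_s^k .
\]
A node attaining the maximum is a \emph{bottleneck} of $S$.
\end{definition}

\begin{definition}[Dense Schedule]
A schedule of the coflows in $S$ is \emph{dense} if, for each of their flows $(i,j,k)$, at least one of $i$ and $j$ is busy at every time from $r_k$ until that flow completes.
\end{definition}

Density alone gives no guarantee for general weights, but for suitable weights the priorities matter little.

\begin{example}
Two coflows of sizes $1$ and $M$ are released at time zero on a $1\times1$ switch. With weights $M$ and $1$, serving the small one first costs $2M+1$, while serving the large one first costs $M^2+2M$. Both schedules are dense. With weights $1$ and $M$, equal to the loads, both cost $M^2+M+1$.
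\end{example}

On a larger switch, the loads at a bottleneck play the same role (Lemma~\ref{key}). This suggests subtracting a multiple of these loads from the weights until some coflow has weight zero. That coflow can then be given the lowest priority at no cost in the remaining weights.

\section{Approximation Algorithm}
Algorithm~\ref{alg} carries out this plan. It is called with $S=\calK$ and the given weights.

\begin{algorithm}[h]
\caption{$\textsc{Schedule}(S,w)$}
\label{alg}
\begin{algorithmic}[1]
\State If $S=\emptyset$, return the empty schedule.
\State Let $s$ be a bottleneck of $S$.
\State Let $\theta=\min\{w_k/d_s^k : k\in S,\ d_s^k>0\}$, and let $m$ be a coflow attaining the minimum.
\State Set $w'_k=w_k-\theta d_s^k$ for all $k\in S$.
\State Compute $\textsc{Schedule}(S\setminus\{m\},w')$.
\State Add the flows of $m$ to this schedule one at a time, moving nothing already placed. From time $r_m$ until it completes, flow $(i,j,m)$ is sent at rate one whenever $i$ and $j$ are both idle. Return the result.
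\end{algorithmic}
\end{algorithm}

The returned schedule is feasible and dense: a released flow waits only while one of its nodes is busy, and adding further flows never makes a busy node idle.

The running time is polynomial. To see this, scale the input to integers. Each added flow creates at most two new breakpoints in time, namely its release date and its completion time, and both are integers. The output is therefore a sequence of at most $2KN^2$ matchings with integer durations, which is also valid in the slotted model. Each of the $K$ levels of recursion multiplies the common denominator of the weights by one integer $d_s^m$, so their bit length stays polynomial.

\begin{theorem}\label{main}
With arbitrary release dates, the total weighted completion time under the deterministic Algorithm~\ref{alg} is at most $5\,\OPT$.
\end{theorem}

\begin{corollary}\label{cor}
With all release dates equal to zero, it is at most $4\,\OPT$.
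\end{corollary}

\section{Proof of Main Results}

\subsection{Dense schedules under bottleneck weights}

\begin{lemma}\label{key}
Let $s$ be a bottleneck of a nonempty set $S\subseteq\calK$. The completion times $\hat f_k$ of any dense schedule of $S$ satisfy
\[
\sum_{k\in S}d_s^k\,(\hat f_k-r_k)\le4\sum_{k\in S}d_s^k f_k^\star .
\]
\end{lemma}

\begin{proof}
Write $W=W(S)=\sum_{k\in S}d_s^k$. Let $(i,j,k)$ be the last flow of coflow $k$ to complete. From $r_k$ to $\hat f_k$, one of $i$ and $j$ is always busy, and no node is busy for more than $W$ time in total. Hence
\begin{equation}\label{upper}
\hat f_k-r_k\le2W,
\end{equation}
and the left side of the lemma is at most $2W^2$.

In the optimal schedule, node $s$ has carried by time $f_k^\star$ the load $d_s^l$ of every coflow $l$ with $f_l^\star\le f_k^\star$. These loads thus sum to at most $f_k^\star$. Every pair $k,l$ satisfies $f_l^\star\le f_k^\star$ or $f_k^\star\le f_l^\star$, so
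\begin{equation}\label{lower}
W^2\le2\sum_{k\in S}d_s^k\sum_{l\in S:\,f_l^\star\le f_k^\star}d_s^l
\le2\sum_{k\in S}d_s^kf_k^\star .
\end{equation}
The right side of the lemma is therefore at least $2W^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}

\begin{proof}
Keep the numbers $f_k^\star$ fixed. We show by induction on $|S|$ that, for all $S\subseteq\calK$ and all weights $w\ge0$, the completion times $\hat f_k$ of $\textsc{Schedule}(S,w)$ satisfy
\begin{equation}\label{claim}
\sum_{k\in S}w_k(\hat f_k-r_k)\le4\sum_{k\in S}w_kf_k^\star .
\end{equation}
For $S=\emptyset$ both sides vanish. Otherwise, the choice of $\theta$ gives $\theta\ge0$, $w'\ge0$, and $w'_m=0$. Adding coflow $m$ changes no other completion time, so the induction hypothesis gives
\[
\sum_{k\in S}w'_k(\hat f_k-r_k)\le4\sum_{k\in S}w'_kf_k^\star ,
\]
where the terms with $k=m$ are zero. Adding $\theta$ times the inequality of Lemma~\ref{key} yields~\eqref{claim}, because $w_k=w'_k+\theta d_s^k$.

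For $S=\calK$ and the given weights, \eqref{claim} reads
\begin{equation}\label{final}
\sum_{k\in\calK}w_k\hat f_k\le\sum_{k\in\calK}w_kr_k+4\,\OPT .
\end{equation}
The first term on the right is at most $\OPT$, and it is zero when all release dates are zero.
\end{proof}

\section{Extension to the LP-Based Algorithm}\label{extension}
The results above do not depend on this section. Here we check that the same two estimates cover the particular algorithm of~\cite{SG}. This is a condensed form of the argument given there.

With the convention $\delta_{kk}=1$, that algorithm minimizes $\sum_kw_kf_k$ subject to
\begin{align*}
&f_k\ge\textstyle\sum_{l\in\calK}d_s^l\,\delta_{lk} && k\in\calK,\ s\in\calI\cup\calJ,\\
&f_k\ge r_k+W(\{k\}) && k\in\calK,\\
&\delta_{kl}+\delta_{lk}=1,\quad\delta_{kl}\ge0 && k,l\in\calK,\ k\ne l.
\end{align*}
It numbers the coflows so that the optimal solution has $\tilde f_1\le\dots\le\tilde f_K$. Whenever a flow is released or completes, it rebuilds its matching: it scans the released unfinished flows in order of coflow number, and sends at rate one each flow whose two nodes are still idle.

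\begin{theorem}[{\cite[Theorem~1 and Corollary~1]{SG}}]
This algorithm has approximation ratio $5$, and $4$ when all release dates are zero.
\end{theorem}

\begin{proof}
Fix $m$, let $S=\{1,\dots,m\}$ and $W=W(S)$, and let $s$ be a bottleneck of $S$. Only flows of $S$ can block a flow of $S$, so the schedule restricted to $S$ is dense, and~\eqref{upper} applies to its completion times $\hat f_k$. Since $\delta_{kl}+\delta_{lk}\ge1$ for all $k,l$, the pair count~\eqref{lower} becomes
\[
W^2\le2\sum_{k\in S}d_s^k\sum_{l\in S}d_s^l\,\delta_{lk}
\le2\sum_{k\in S}d_s^k\tilde f_k\le2W\tilde f_m .
\]
Hence $\hat f_m\le r_m+2W\le r_m+4\tilde f_m$. The times $f_k^\star$ are feasible for the LP when $\delta_{lk}$ indicates that $l$ completes before $k$ in the optimal schedule, with ties broken arbitrarily. Thus $\sum_kw_k\tilde f_k\le\OPT$, and the weighted sum over $m$ gives~\eqref{final} again.
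\end{proof}

\section{Concluding Remarks}
We derived the ratios $5$ and $4$ from a single property of dense schedules and an induction on the set of coflows. The proof of~\eqref{claim} uses only that the comparison schedule respects the link capacities. For Algorithm~\ref{alg}, one may therefore replace $\OPT$ in~\eqref{final} by the optimum with all release dates removed. For the same reason, Theorem~\ref{main} still holds when the flows of a coflow have different release dates, on taking $r_k$ to be the latest of them. We do not know whether the smaller ratios of~\cite{RS,Cher} admit a comparably short proof.

\begin{thebibliography}{99}
\bibitem{coflow} M.~Chowdhury and I.~Stoica, ``Coflow: A networking abstraction for cluster applications,'' in \emph{Proc. HotNets}, 2012.

\bibitem{SG} M.~Shafiee and J.~Ghaderi, ``An improved bound for minimizing the total weighted completion time of coflows in datacenters,'' arXiv:1704.08357, 2017.

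\bibitem{varys} M.~Chowdhury, Y.~Zhong, and I.~Stoica, ``Efficient coflow scheduling with Varys,'' in \emph{Proc. SIGCOMM}, 2014.

\bibitem{QSZ} Z.~Qiu, C.~Stein, and Y.~Zhong, ``Minimizing the total weighted completion time of coflows in datacenter networks,'' in \emph{Proc. SPAA}, 2015.

\bibitem{KP} S.~Khuller and M.~Purohit, ``Brief announcement: Improved approximation algorithms for scheduling co-flows,'' in \emph{Proc. SPAA}, 2016.

\bibitem{AKPY} S.~Ahmadi, S.~Khuller, M.~Purohit, and S.~Yang, ``On scheduling coflows,'' in \emph{Proc. IPCO}, 2017.

\bibitem{Eckl} A.~Eckl, L.~Peter, M.~Schiffer, and S.~Albers, ``Minimization of weighted completion times in path-based coflow scheduling,'' arXiv:1911.13085, 2019.

\bibitem{Fukunaga} T.~Fukunaga, ``Integrality gap of time-indexed linear programming relaxation for coflow scheduling,'' in \emph{Proc. APPROX/RANDOM}, 2022.

\bibitem{RS} L.~Rohwedder and L.~Schnaars, ``3.415-approximation for coflow scheduling via iterated rounding,'' in \emph{Proc. ICALP}, 2025, arXiv:2502.21197.

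\bibitem{Cher} M.~Cherniavskii, A.~Fedorovich, M.~Koshelev, A.~Kupavskii, S.~Moiseev, F.~Ozhegov, and A.~Shekhovtsov, ``Improved approximations for coflow scheduling via iterated rounding and stable matchings,'' arXiv:2610.16068, 2026.

\bibitem{MQSSU} M.~Mastrolilli, M.~Queyranne, A.~S. Schulz, O.~Svensson, and N.~A. Uhan, ``Minimizing the sum of weighted completion times in a concurrent open shop,'' \emph{Oper. Res. Lett.}, vol.~38, pp.~390--395, 2010.

\bibitem{sincronia} S.~Agarwal, S.~Rajakrishnan, A.~Narayan, R.~Agarwal, D.~Shmoys, and A.~Vahdat, ``Sincronia: Near-optimal network design for coflows,'' in \emph{Proc. SIGCOMM}, 2018.

\bibitem{BE} R.~Bar-Yehuda and S.~Even, ``A local-ratio theorem for approximating the weighted vertex cover problem,'' \emph{Ann. Discrete Math.}, vol.~25, 1985.

\bibitem{BR} R.~Bar-Yehuda and D.~Rawitz, ``On the equivalence between the primal-dual schema and the local ratio technique,'' \emph{SIAM J. Discrete Math.}, vol.~19, 2005.

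\bibitem{Mestre} J.~Mestre, ``Adaptive local ratio,'' \emph{SIAM J. Comput.}, vol.~39, 2010.

\bibitem{BF} I.~B\'ar\'any and T.~Fiala, ``Nearly optimum solution of multimachine scheduling problems'' (in Hungarian), \emph{Szigma}, vol.~15, 1982.

\bibitem{Queyranne} M.~Queyranne, ``Structure of a simple scheduling polyhedron,'' \emph{Math. Program.}, vol.~58, 1993.
\end{thebibliography}

\end{document}
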